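\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbb{I}}

\title{Matching on the Estimated Propensity Score: Asymptotic Normality without Discretization and Efficiency with a Nonparametric Score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propensity score matching is usually carried out with a score fitted by maximum likelihood. Its standard large-sample theory concerns a different estimator, in which the fitted coefficients are first rounded to a grid, and requires a model of fixed dimension. We prove that nearest-neighbor matching on the unrounded score is asymptotically normal with the variance of Abadie and Imbens, and we give a consistent variance estimator. The number of matches may be fixed or may grow, and so may the number of regressors. As a consequence, under smoothness and monotonicity conditions, matching on a spline estimate of the score attains the semiparametric efficiency bound when the number of matches diverges. No outcome model or bias correction is needed.
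\end{abstract}

\section{Introduction}

\subsection{Overview}

Observational studies in medicine and the social sciences often compare treated and untreated units that had similar probabilities of treatment \cite{rr83}. A typical analysis fits a logit or probit model, matches each unit to its nearest neighbors in the other arm on the fitted probability, and averages the matched differences. The same data choose the distance and supply the units to be matched. In this paper we derive the limit distribution of this procedure as it is actually computed.

\subsection{Matching on a known distance}

Abadie and Imbens \cite{ai06,ai11} developed the theory of matching with replacement on a fixed distance. Scotina, Beaudoin and Gutman \cite{sbg} carried their approach to several treatments. They write the estimator as a weighted sum of outcomes, with weights given by the number of times each unit is used as a match. They then split its error into an average of conditional means, a matching discrepancy and a weighted sum of residuals. This representation is our starting point. Their simulations match on fitted scores, but their theorems treat the distance as known.

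\subsection{Matching on an estimated score}

The reference result for a fitted score is that of Abadie and Imbens \cite{ai16}, who found how estimation of the score changes the variance. Their theorem uses Le Cam's discretization, in the form given by Andreou and Werker \cite{aw12}. The maximum likelihood estimate is rounded to a grid of mesh $\epsilon/\sqrt n$, and the normal limit is obtained by letting first $n\to\infty$ and then $\epsilon\to0$. He and Han \cite{hh24} extended this framework to a diverging number of matches. Recent work on quantile effects also rounds the first step \cite{qte26}.

Rounding is harmless for a statistic that is smooth in the coefficients, but matching is not smooth. Neighboring scores are about $1/n$ apart, while rounding moves them by about $\epsilon/\sqrt n$. For every fixed $\epsilon$, the rounded and unrounded fits can therefore select almost entirely different matches, and a theorem about one does not yield a theorem about the other. To our knowledge, the limit distribution of the unrounded estimator has remained open, even for one match and a logit model with two covariates.

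\subsection{Nonparametric scores}

Weighting by a series logit estimate of the score attains the efficiency bound of Hahn \cite{hahn98}, as shown by Hirano, Imbens and Ridder \cite{hir03}. Smooth regression on a nonparametric score is studied in \cite{hit98,hr13}. Matching on the covariates is efficient when the number of matches diverges and an outcome regression corrects the bias \cite{ldh23}. We know of no corresponding result for nearest-neighbor matching on a series estimate of the score.

We answer both questions with one theorem, in which the dimension of the model and the number of matches may grow polynomially. The proof conditions on the maximum likelihood estimate instead of approximating it. Conditioning on $\hat\theta=\theta$ amounts to conditioning on the likelihood equation at $\theta$, as in the classical formulas for the density of an estimator \cite{bn83,sk90}. At a fixed $\theta$ the match counts are local, so the estimator is nearly a sum over independent intervals of the score. The conditioning can then be carried out by Fourier inversion, following the Bartlett--Le Cam method for conditional limit theorems \cite{holst81}. The main work is to make these steps accurate at a resolution fine enough to determine the matches, in growing dimension.

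\section{Notation and assumptions}

Unit $i$ has covariates $X_i$, treatment $W_i\in\{0,1\}$, potential outcomes $Y_i(0),Y_i(1)$ and observed outcome $Y_i=Y_i(W_i)$. Let $\mu_w(x)=E(Y(w)\mid X=x)$ and $\sigma_w^2(x)=Var(Y(w)\mid X=x)$. The estimands are
\[
\tau=E(Y(1)-Y(0)),\qquad \tau^t=E(Y(1)-Y(0)\mid W=1).
\]
The distribution and the model below may depend on $n$. The constant $C_0$ and the link $F$ do not.

\begin{enumerate}
\item[] \textit{Assumption 1}: The $n$ units are independent and identically distributed, and $W$ is independent of $(Y(0),Y(1))$ given $X$.

\item[] \textit{Assumption 2}: $X=(U,Z)$ with $U\in[0,1]$. The conditional density $q(u\mid z)$ of $U$ lies in $[1/C_0,C_0]$. The functions $q$, $\mu_0$ and $\mu_1$ are $C_0$-Lipschitz in $u$. Also $E(Y(w)^4\mid X)\le C_0$ and $\sigma_w^2\ge1/C_0$.
\end{enumerate}

Only one covariate has to be continuous. The others, collected in $Z$, can be discrete, continuous or mixed. For a vector of regressors $b(x)\in\mathbb R^p$, write $g_\theta=b^\top\theta$ and $e_\theta=F(g_\theta)$.

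\begin{enumerate}
\item[] \textit{Assumption 3}: $P(W=1\mid X)=e_{\theta_0}(X)$, where:
\begin{enumerate}
\item[] i. $F:\mathbb R\to(0,1)$ is three times continuously differentiable, $F'>0$, and $\log F$ and $\log(1-F)$ are concave.
\item[] ii. The eigenvalues of $E(bb^\top)$ lie in $[1/C_0,C_0]$. The vector $b$ is twice continuously differentiable in $u$, and $|\partial_u^jb|\le\zeta$ for $j=0,1,2$ and some $\zeta\ge1$.
\item[] iii. $|\partial_u^jg_{\theta_0}|\le C_0$ for $j=0,1,2$, and $\partial_ug_{\theta_0}\ge1/C_0$.
\end{enumerate}

\item[] \textit{Assumption 4}: The bound $\zeta$ and the number of matches $M\ge1$ satisfy $\max(\zeta^2,M)\le C_0n^{1/11}$.
\end{enumerate}

Assumption 3(ii) implies $p\le C_0\zeta^2$. Assumptions 3 and 4 hold for a fixed, correctly specified logit or probit model with $b=(1,U,Z)$ and fixed $M$, provided that $Z$ is bounded, $E(bb^\top)$ is nonsingular and $U$ has a nonzero coefficient. If that coefficient is negative, replace $U$ by $1-U$. Our conditions are stated on the covariates, whereas \cite{ai16} imposes conditions on regressions given the score. We do not claim that either set contains the other.

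Let $P_\theta$ be the law obtained by replacing the propensity score with $e_\theta$ and keeping the law of $(X,Y(0),Y(1))$. The value of $\tau$ is the same under every $P_\theta$. Put $\lambda_1=F'/F$ and $\lambda_0=-F'/(1-F)$. The likelihood score of one unit and its information matrix are
\[
\psi=b(X)\lambda_W(g_\theta(X)),\qquad \I(\theta)=E_\theta(\psi\psi^\top).
\]
We write $\hat\theta$ for the maximum likelihood estimate.

\section{The matching estimator}

\subsection{Point estimates}

For a given $\theta$, let $e_i=e_\theta(X_i)$. Let $\mathcal M_i$ contain the $M$ units of the opposite arm whose scores are closest to $e_i$. Ties are broken by any rule that does not use the outcomes. Let $K_i$ be the number of sets $\mathcal M_l$ that contain $i$, let $a_i=1+K_i/M$, and let $n_1=\sum_iW_i$. The matching estimators are
\[
\hat\tau(\theta)=\frac1n\sum_{i=1}^n(2W_i-1)a_iY_i,\qquad
\hat\tau^t(\theta)=\frac1{n_1}\sum_{i=1}^n\Big\{W_i-(1-W_i)\frac{K_i}M\Big\}Y_i .
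\]
We study $\hat\tau=\hat\tau(\hat\theta)$ and $\hat\tau^t=\hat\tau^t(\hat\theta)$. They may be defined arbitrarily if $\hat\theta$ does not exist or an arm has fewer than $M$ units.

Define $\bar\mu_w(s)=E(\mu_w(X)\mid e_\theta(X)=s)$ and $r=Y-\bar\mu_W(e_\theta(X))$. Under $P_\theta$, $W$ is independent of $X$ given $e_\theta(X)$, so $r$ has mean zero given the score and the treatment. The decomposition of \cite{ai06,sbg}, with the score in place of the covariates, is
\begin{equation}\label{dec}
\hat\tau(\theta)-\tau=\frac1n\sum_i\{\bar\mu_1(e_i)-\bar\mu_0(e_i)-\tau\}+\frac1n\sum_i(2W_i-1)a_ir_i+B(\theta),
\end{equation}
where
\[
B(\theta)=\frac1{nM}\sum_i(2W_i-1)\sum_{l\in\mathcal M_i}\{\bar\mu_{1-W_i}(e_i)-\bar\mu_{1-W_i}(e_l)\}.
\]

\subsection{Sampling variance}

Write $e=e_\theta(X)$, and let $\pi=We+(1-W)(1-e)$ be the probability of the treatment received. With $\bar\mu_w$ evaluated at $e$, define
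\[
\phi=\bar\mu_1-\bar\mu_0-\tau+\frac{(2W-1)r}{\pi},\qquad \Omega=E_\theta\{(\pi^{-2}-1)r^2\},
\]
\begin{equation}\label{V}
V(\theta)=\min_{\beta\in\mathbb R^p}E_\theta(\phi-\beta^\top\psi)^2+\frac{\Omega}{2M},\qquad V_n=V(\theta_0).
\end{equation}
The minimum equals $E_\theta\phi^2-c_\theta^\top\I(\theta)^{-1}c_\theta$, where $c_\theta=E_\theta(\phi\psi)$. For fixed $p$ and $M$, $V_n$ is therefore the adjusted variance of \cite{ai16}. It is related as follows to the efficiency bound
\[
V_{\rm eff}=E\{(\mu_1-\mu_0-\tau)^2+\sigma_1^2/e+\sigma_0^2/(1-e)\}.
\]

\begin{lemma}\label{split}
Let $\Delta=(\mu_1-\bar\mu_1)/e+(\mu_0-\bar\mu_0)/(1-e)$. Then $c_\theta=E\{bF'(g_\theta)\Delta\}$ and
\[
V(\theta)=V_{\rm eff}+\min_\beta E\Big[e(1-e)\Big\{\Delta-\frac{F'(g_\theta)\,\beta^\top b}{e(1-e)}\Big\}^2\Big]+\frac\Omega{2M}.
\]
\end{lemma}

(The proofs of all results are in the Supplementary Material below.)

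\subsection{Estimating the variance}

Divide $[0,1]$ into $Q=\lceil\log n\rceil$ bins of equal width. Let $\hat\mu_{wi}$ be the mean outcome of the units in arm $w$ whose fitted score lies in the same bin as that of unit $i$. Set it to zero if there are none, and truncate it to $[-Q^{1/4},Q^{1/4}]$. Let $\hat r_i,\hat\pi_i,\hat\phi_i,\hat\psi_i$ be the values of $r,\pi,\phi,\psi$ for unit $i$, computed with $\hat\theta$, $\hat\tau$ and $\hat\mu_{wi}$. Define
\[
\hat V=\min_\beta\frac1n\sum_i(\hat\phi_i-\beta^\top\hat\psi_i)^2+\frac1{2Mn}\sum_i(\hat\pi_i^{-2}-1)\hat r_i^2 .
\]

\subsection{Asymptotic normality}

\begin{theorem}\label{main}
Suppose Assumptions 1--4 hold. Then $V_n$ is bounded and bounded away from zero, and:
\begin{enumerate}
\item[] i. $\sqrt{n/V_n}\,(\hat\tau-\tau)\to N(0,1)$ in distribution.
\item[] ii. $\hat V-V_n\to0$ in probability.
\end{enumerate}
\end{theorem}

The interval $\hat\tau\pm z_{1-\alpha/2}(\hat V/n)^{1/2}$ thus has limiting coverage $1-\alpha$.

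For the effect on the treated, evaluate all quantities at $\theta_0$ and let
\begin{align*}
\phi^t&=W(\bar\mu_1-\bar\mu_0-\tau^t)+\Big\{W-\frac{(1-W)e}{1-e}\Big\}r,\qquad
\omega=E\{bF'(g_{\theta_0})(\mu_1-\mu_0-\tau^t)\},\\
V_n^t&=\frac1{(Ee)^2}\Big[\min_\beta E(\phi^t-\beta^\top\psi)^2+\frac{E\{(1-W)(\pi^{-2}-1)r^2\}}{2M}+\omega^\top\I(\theta_0)^{-1}\omega\Big].
\end{align*}

\begin{theorem}\label{att}
Under Assumptions 1--4, $\sqrt{n/V_n^t}\,(\hat\tau^t-\tau^t)\to N(0,1)$ in distribution.
\end{theorem}

\subsection{Matching on a nonparametric score}

Since $p$ may grow, the parametric form of the score can be dropped.

\begin{theorem}\label{np}
Suppose Assumptions 1, 2 and 3(i) hold for a fixed distribution in which $X\in[0,1]^d$ has a density bounded above and away from zero. Let the true propensity score be $F(g)$, where $\partial_ug>0$ and $g\in C^s([0,1]^d)$ for an integer $s>11(d+4)/2$. Let $b$ consist of the tensor-product B-splines of degree $s$ with $k=\lceil n^{1/(11(d+4))}\rceil$ equal cells per axis. Compute $V_{\rm eff}$ and $\Omega$ with the true score.
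\begin{enumerate}
\item[] i. If $M$ is fixed, then $\sqrt n(\hat\tau-\tau)\to N(0,V_{\rm eff}+\Omega/(2M))$.
\item[] ii. If $M\to\infty$ and $M=O(n^{1/11})$, then $\sqrt n(\hat\tau-\tau)\to N(0,V_{\rm eff})$.
\end{enumerate}
In both cases $\hat V$ is consistent for the limiting variance.
\end{theorem}

The outcome regressions are only required to be Lipschitz in one covariate, whatever the dimension $d$. They play no part in computing $\hat\tau$.

\section{Discussion}

Theorems \ref{main} and \ref{att} show that the variance formulas derived for a rounded first step are correct for the estimator used in practice, and that they remain correct in models of growing dimension. Lemma \ref{split} separates the loss of efficiency into two terms. One is due to using few regressors and the other to using few matches. Theorem \ref{np} shows that both can be removed.

Some restrictions remain. The exponent $1/11$, and hence the smoothness required in Theorem \ref{np}, comes from the proof and is unlikely to be sharp. The score must be strictly monotone in one continuous covariate. We do not treat a fixed misspecified model. We also do not treat more than two arms, where different arms are matched on different scores and a single partition into intervals is no longer available.

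\appendix
\section*{Supplementary Material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{S\arabic{subsection}}

\subsection{Conventions}

Positive constants $c,C,\eta$ depend only on $C_0$, $F$ and, when a characteristic function is considered, its fixed argument $t$. We take $n$ large. Set
\[
\rho=\sqrt{p/n}\,\log n,\qquad \Theta=\{\theta:|\theta-\theta_0|\le\rho\},\qquad \delta=n^{-4},
\]
\[
J=\lceil n^{2/5}\rceil,\qquad L=\lceil p\log^2n\rceil,\qquad R=\lceil C_1(M+L)\rceil,
\]
where the constant $C_1$ is chosen in Section \ref{pfmain}. All bounds are uniform over $\theta\in\Theta$. Assumption 4 and $p\le C_0\zeta^2$ give
\begin{equation}\label{growth}
\zeta^4\log^4n=o(\sqrt J),\quad \zeta^6L=o(J),\quad R(J+L)=o(\sqrt n),\quad \zeta\rho=o(n^{-2/5}).
\end{equation}

Call a function $e(u,z)$ a \emph{regular score} if
\[
\eta\le e\le1-\eta,\qquad \eta\le\partial_ue\le1/\eta,\qquad |\partial_u^2e|\le1/\eta.
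\]
Because $|\partial_u^j(g_\theta-g_{\theta_0})|\le\zeta\rho$, every $e_\theta$ with $\theta\in\Theta$ is regular. Moreover $|\psi|\le C\zeta$, and the eigenvalues of $\I(\theta)$ lie in $[c,C]$. With $\I_0=\I(\theta_0)$, we have $\|\I(\theta)-\I_0\|\le C\zeta\rho$ in operator norm. Since $p\zeta\rho\to0$, it follows that $\det\I(\theta)/\det\I_0\to1$.

\begin{proof}[Proof of Lemma \ref{split}]
Let $\phi_{\rm eff}=\mu_1-\mu_0-\tau+(2W-1)(Y-\mu_W)/\pi$. Direct calculation gives
\[
\phi=\phi_{\rm eff}+(W-e)\Delta,\qquad \psi=\frac{(W-e)F'(g_\theta)\,b}{e(1-e)}.
\]
The variable $\phi_{\rm eff}$ has second moment $V_{\rm eff}$ and is orthogonal to $(W-e)h(X)$ for every square integrable $h$. Both claims follow.
\end{proof}

In particular $c\le V_n\le C$.

\subsection{Regression on the score}

\begin{lemma}\label{reg}
Let $e$ be a regular score, $f$ the density of $e(X)$, and $\bar\mu_w(s)=E(\mu_w(X)\mid e(X)=s)$.
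\begin{enumerate}
\item[] i. The density $f$ is bounded by $C$ and has total variation at most $C$.
\item[] ii. If $s_1<\dots<s_k$ and $f(s_i)\ge\epsilon$ for all $i$, where $0<\epsilon\le1/2$, then
\[
\sum_i|\bar\mu_w(s_{i+1})-\bar\mu_w(s_i)|\le C\log(1/\epsilon).
\]
\item[] iii. If $D$ is the label of $e(X)$ among bins of width $h$, then $E|\bar\mu_w(e(X))-E(\mu_w\mid D)|\le Ch$.
\item[] iv. If $e^*$ is another regular score, with regression $\bar\mu_w^*$, then
\[
E\{\bar\mu_w(e(X))-\bar\mu_w^*(e^*(X))\}^2\le C\|e-e^*\|_\infty^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The range of $u\mapsto e(u,Z)$ is a random interval $A=[\alpha_-,\alpha_+]$ of length at least $\eta$. Changing variables from $u$ to $s=e(u,Z)$ gives
\[
f(s)=E\Big[\frac{q}{\partial_ue}\,\ind\{s\in A\}\Big],\qquad
f_w(s):=f(s)\bar\mu_w(s)=E\Big[\frac{\mu_wq}{\partial_ue}\,\ind\{s\in A\}\Big].
\]
Both ratios are bounded and Lipschitz in $s$ on $A$, and the first is bounded below. Hence $cP(s\in A)\le f(s)\le CP(s\in A)$. For $s<s'$,
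\begin{equation}\label{inc}
|f(s')-f(s)|+|f_w(s')-f_w(s)|\le C\{(s'-s)f(s)+P(s<\alpha_-\le s')+P(s\le\alpha_+<s')\}.
\end{equation}
This proves (i), and shows that $f_w$ also has total variation at most $C$.

Since $\bar\mu_w$ is bounded, $|\bar\mu_w(s')-\bar\mu_w(s)|$ is at most a constant times the right side of \eqref{inc} divided by $\max\{f(s),f(s')\}$. Cover $[0,1]$ by $O(1)$ windows $[s_0,s_0+\eta]$. Consecutive points in different windows contribute $O(1)$ in total, as do the terms $s'-s$. Within a window put $G(s)=P(s_0<\alpha_-\le s)$. This event implies $s\in A$, so $G(s)\le Cf(s)$. Therefore
\[
\frac{P(s_i<\alpha_-\le s_{i+1})}{f(s_{i+1})}\le C\,\frac{G(s_{i+1})-G(s_i)}{\epsilon+G(s_{i+1})}\le C\log\frac{\epsilon+G(s_{i+1})}{\epsilon+G(s_i)},
\]
and the sum telescopes. The terms with $\alpha_+$ are handled in the same way, using $P(s\le\alpha_+<s_0+\eta)$ and dividing by $f(s_i)$. This proves (ii).

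On each bin, $f_w-E(\mu_w\mid D)f$ integrates to zero, so its absolute value is at most its oscillation there. Integrating and summing over bins gives (iii).

For (iv), the labels $D$ and $D^*$ of the two scores differ with probability at most $C\|e-e^*\|_\infty/h$. For each label $j$,
\[
P(D=j)\,|E(\mu_w\mid D=j)-E(\mu_w\mid D^*=j)|\le CP(\{D=j\}\triangle\{D^*=j\}).
\]
Thus $E|E(\mu_w\mid D)-E(\mu_w\mid D^*)|\le CP(D\ne D^*)$. Apply (iii) to both scores with $h=\|e-e^*\|_\infty^{1/2}$. The resulting $L^1$ bound gives (iv), because the functions are bounded.
\end{proof}

By part (iv), $\bar\mu_w(e_\theta(X))$ and $\Delta$ differ from their values at $\theta_0$ by $o(1)$ in $L^2$. For any function $h$ we have $|E(bh)|\le C\|h\|_{L^2}$, with $C$ free of $p$, so Lemma \ref{split} gives $|c_\theta-c_{\theta_0}|\to0$. After conditioning on $X$, both $E_\theta\phi^2$ and $\Omega$ are expectations of Lipschitz functions of the bounded variables $e,\bar\mu_w,\mu_w,\sigma_w^2$. Consequently
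\begin{equation}\label{cont}
\sup_{\theta\in\Theta}|V(\theta)-V_n|\to0 .
\end{equation}

\subsection{Match counts}\label{counts}

Fix $\theta\in\Theta$. Divide $[0,1]$ into $J$ intervals, called blocks, each having probability $1/J$ under the law of $e_\theta(X)$. Say that $i$ is a \emph{block match} for $l$ if they are in opposite arms and in the same block, and fewer than $M$ units of that block in the arm of $i$ are strictly closer to $l$. Let $K_i^\circ$ count the units for which $i$ is a block match, and let $a_i^\circ=1+K_i^\circ/M$. For a sample of any size define
\[
T(\theta)=n^{-1/2}\sum_i\{\bar\mu_1(e_i)-\bar\mu_0(e_i)-\tau+(2W_i-1)a_i^\circ r_i\},\qquad S(\theta)=\sum_i\psi_i .
\]

In this subsection the units are drawn from $P_\theta$, and their number $N$ is Poisson with mean $n$. The blocks are then independent. Let $T_j$ be the centered contribution of block $j$ to $T=T(\theta)$. Let $G_j$ be its centered contribution to $n^{-1/2}\sum_i(1,\psi_i)$. Since $ET=0$ and $E\psi=0$,
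\[
\sum_jT_j=T,\qquad G:=\sum_jG_j=n^{-1/2}(N-n,S(\theta)).
\]

\begin{lemma}\label{mom}
We have $ET_j^4\le C/J^2$ and $Var(G)=\mathrm{diag}(1,\I(\theta))$. Moreover $Cov(T,G)=(0,c_n)$, where
\[
Var(T)-c_n^\top\I(\theta)^{-1}c_n=V_n+o(1).
\]
\end{lemma}

\begin{proof}
If $i$ is a block match for $l$, then fewer than $M$ units from the arm of $i$ lie between them. Given all scores and $W_i$, the other treatments are independent, and each arm has probability at least $\eta$. Hence $K_i^\circ$ is stochastically dominated by a sum of $2M$ geometric variables with parameter $\eta$, and
\begin{equation}\label{a4}
E\{(a_i^\circ)^4\mid\text{scores},W_i\}\le C.
\end{equation}

Given all scores and treatments, the $r_i$ are independent and centered, with bounded fourth moments. If block $j$ has $N_j$ units, its weighted sum of residuals therefore has fourth moment at most
\[
CE\Big\{N_j\sum_{i\in\text{block }j}(a_i^\circ)^4\Big\}\le C(n/J)^2.
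\]
The other part of $\sqrt n\,T_j$ is a centered Poisson sum of bounded terms and obeys the same bound. This gives $ET_j^4\le C/J^2$. The formula for $Var(G)$ is immediate.

Let $A_k(s,w)$ be the expectation of $(a^\circ)^k$ for an extra unit inserted with score $s$ and treatment $w$. We use the Mecke formula \cite[Theorem 4.1]{lp17}: the expected sum of a functional over the units equals $n$ times its expectation at an independently inserted unit. Together with $E(r\mid e,W)=0$ and $E(\psi\mid X)=0$, it gives $Cov(T,N)=0$ and
\begin{equation}\label{mecke}
Var(T)=E(\bar\mu_1-\bar\mu_0-\tau)^2+E\{A_2(e,W)r^2\},\qquad c_n=E\{(2W-1)A_1(e,W)\,r\psi\}.
\end{equation}

To evaluate $A_1$ and $A_2$, put $h=n^{-1/2}$ and $\epsilon=1/\log n$. Call $s$ good if $f(s)\ge\epsilon$, the oscillation of $f$ on $[s-h,s+h]$ is at most $\epsilon^2$, and this window lies in one block. By Lemma \ref{reg}(i), the probability that $e(X)$ is not good is at most $\epsilon+Ch/\epsilon^2+ChJ=o(1)$.

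Fix a good $s$ and an arm $w$. Write $\pi$ for the probability of that arm at $s$, and put $\varrho=1/\pi-1$. The scores of the two arms form independent Poisson processes. On the window, their intensities are $nf(s)\pi$ and $nf(s)(1-\pi)$ up to factors $1+O(\epsilon)$.

Let $s_-$ and $s_+$ be the $M$th scores of arm $w$ to the left and right of $s$. By a time change, the integrated intensities of arm $w$ over $[s_-,s]$ and $[s,s_+]$ can be represented by independent Gamma$(M,1)$ variables $\Gamma_-,\Gamma_+$. Both points exist and lie in the window when $\Gamma_\pm\le c\epsilon\sqrt n$. This event has probability $1-o(1)$, because $M=o(\epsilon\sqrt n)$. On it, $K^\circ$ counts the opposite-arm scores between $(s+s_-)/2$ and $(s+s_+)/2$. Given arm $w$, it is therefore Poisson with mean
\[
\{1+O(\epsilon)\}\,\varrho\,(\Gamma_-+\Gamma_+)/2.
\]
The complementary event contributes $o(1)$ to the first two moments of $K^\circ/M$ and $\Gamma_\pm/M$, by their bounded fourth moments. Thus
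\begin{equation}\label{Kmom}
E(K^\circ/M)=\varrho+o(1),\qquad E(K^\circ/M)^2=\varrho^2+\frac{2\varrho+\varrho^2}{2M}+o(1).
\end{equation}

It follows that $A_1-\pi^{-1}$ and $A_2-\pi^{-2}-(\pi^{-2}-1)/(2M)$ tend to zero uniformly over good $s$. They are bounded by \eqref{a4}, so they tend to zero in $L^2$. In \eqref{mecke} this gives $Var(T)=E_\theta\phi^2+\Omega/(2M)+o(1)$. For every unit vector $\beta$,
\[
|\beta^\top(c_n-c_\theta)|\le\|(A_1-\pi^{-1})r\|_{L^2}\,\|\beta^\top\psi\|_{L^2}=o(1).
\]
Now apply \eqref{V} and \eqref{cont}.
\end{proof}

\subsection{Conditioning on the likelihood equation}

The next lemma shows that the one continuous covariate smooths every coordinate of $\psi$, including those belonging to discrete regressors.

\begin{lemma}\label{cramer}
For each $c_2>0$ there is $c>0$ such that, for all $v_0\in\mathbb R$ and all $|v|\ge c_2/\zeta$,
\[
E_\theta\{1-\cos(v_0+v^\top\psi)\}\ge c\zeta^{-6}.
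\]
\end{lemma}

\begin{proof}
Let $h=v^\top b$ and $h_w=h\lambda_w(g_\theta)$. Since $\lambda_0\lambda_1'-\lambda_1\lambda_0'=(F')^3/\{F(1-F)\}^2$,
\[
\lambda_0\,\partial_uh_1-\lambda_1\,\partial_uh_0=h\,\partial_ug_\theta\,\frac{(F')^3}{\{F(1-F)\}^2}.
\]
Hence $\max_w|\partial_uh_w|\ge c|h|$ everywhere. Also $|\partial_u^2h_w|\le C\zeta|v|$. From $Eh^2\ge|v|^2/C_0$ and $|h|\le\zeta|v|$, the set $\mathcal A=\{x:h(x)^2\ge|v|^2/(2C_0)\}$ has probability at least $c\zeta^{-2}$.

Divide the range of $u$ into equal intervals whose length is a sufficiently small constant multiple of $1/\zeta$. Fix $z$ and an interval containing a point $u^*$ with $(u^*,z)\in\mathcal A$. For some $w$ we have $|\partial_uh_w(u^*,z)|\ge c|v|$. Throughout the interval, $\partial_uh_w$ then stays between one half and three halves of its value at $u^*$. So $v_0+h_w$ moves monotonically through a range of length at least $c|v|/\zeta\ge c\zeta^{-2}$.

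The average of $1-\cos$ over any range of length $x$ is at least $c\min(1,x^2)$. By a change of variables, the average of $1-\cos(v_0+h_w)$ over our interval is at least $c\zeta^{-4}$. These intervals cover the section of $\mathcal A$ at $z$, and the density of $(U,W)$ given $Z$ is bounded above and below. Summing over the intervals and integrating over $z$ gives the lower bound $c\zeta^{-4}P(\mathcal A)$.
\end{proof}

Let $\gamma_\delta$ be the $N(0,\delta^2I_p)$ density, and put
\[
\kappa(x)=(2\pi n)^{p/2}(\det\I_0)^{1/2}\gamma_\delta(x).
\]
In this subsection $\pi$ denotes the numerical constant.

\begin{lemma}\label{local}
For a sample of exactly $n$ units from $P_\theta$ and every fixed $t\in\mathbb R$,
\[
\sup_{\theta\in\Theta}\Big|E_\theta\{e^{itT(\theta)}\kappa(S(\theta))\}-e^{-t^2V_n/2}\Big|\to0 .
\]
\end{lemma}

\begin{proof}
The sample of size $n$ is the Poisson sample conditioned on $N=n$, and $P(N=n)\sim(2\pi n)^{-1/2}$. Write $y=\sqrt n\,(v_0,v)\in\mathbb R^{p+1}$. Fourier inversion of $\ind\{N=n\}$ and of $\gamma_\delta$ shows that the expectation equals
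\begin{equation}\label{four}
\{1+o(1)\}\frac{(\det\I_0)^{1/2}}{(2\pi)^{(p+1)/2}}\int_{|v_0|\le\pi}\Phi(y)\,e^{-\delta^2|v|^2/2}\,dy,
\qquad \Phi(y)=\prod_{j=1}^JEe^{iZ_j},
\end{equation}
where $Z_j=tT_j+y^\top G_j$. The factor before the integral is at most $e^{Cp}$.

\emph{Small and moderate frequencies.} Let $s_j^2=E(y^\top G_j)^2$. Then $s_j^2\le C\zeta^2|y|^2/J$ and $\sum_js_j^2\le C|y|^2$. The cumulants of a Poisson sum give
\[
E(y^\top G_j)^4\le3s_j^4+C\zeta^2|y|^2s_j^2/n\le C\zeta^2|y|^2s_j^2/J.
\]
By Cauchy--Schwarz and Lemma \ref{mom},
\[
E|Z_j|^3\le CJ^{-3/2}+C\zeta|y|s_j^2/\sqrt J.
\]
If $|y|\le c_1\sqrt J/\zeta$ with $c_1$ small, these third moments are uniformly small. Taylor expansion then gives $\log Ee^{iZ_j}=-EZ_j^2/2+O(E|Z_j|^3)$, and so
\begin{equation}\label{taylor}
\log\Phi(y)=-\tfrac12\mathcal Q(y)+O\Big(\frac{1+\zeta|y|^3}{\sqrt J}\Big),\qquad \mathcal Q(y)=Var(tT+y^\top G).
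\end{equation}
By Lemma \ref{mom}, $\mathcal Q(y)\ge c|y|^2-C$. Completing the square,
\begin{equation}\label{gauss}
\frac{(\det\I_0)^{1/2}}{(2\pi)^{(p+1)/2}}\int_{\mathbb R^{p+1}}e^{-\mathcal Q(y)/2}\,dy=e^{-t^2V_n/2}+o(1).
\end{equation}

For $|y|\le\sqrt L$, the error in \eqref{taylor} is $O(\zeta^4\log^3n/\sqrt J)=o(1)$, and $e^{-\delta^2|v|^2/2}\to1$. On this region the integrands of \eqref{four} and \eqref{gauss} thus agree up to a factor $1+o(1)$.

For $\sqrt L<|y|\le c_1\sqrt J/\zeta$, \eqref{taylor} gives $|\Phi(y)|\le Ce^{-c|y|^2}$ once $c_1$ is small enough. This region contributes at most $e^{Cp-cL}=o(1)$ to \eqref{four}. The region $|y|>\sqrt L$ contributes $o(1)$ to \eqref{gauss} for the same reason.

\emph{Large frequencies.} Let $|y|>c_1\sqrt J/\zeta$, and put
\[
\Lambda_j=nE_\theta\big[\{1-\cos(v_0+v^\top\psi)\}\ind\{e(X)\in\text{block }j\}\big],\qquad \Lambda=\sum_j\Lambda_j .
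\]
The characteristic function of a Poisson sum gives $|Ee^{iy^\top G_j}|=e^{-\Lambda_j}$. Hence
\begin{equation}\label{blk}
|Ee^{iZ_j}|\le e^{-\Lambda_j}+|t|E|T_j|\le e^{-\Lambda_j}+CJ^{-1/2}.
\end{equation}
Call a block active if $\Lambda_j\ge\Lambda/(2J)$. Active blocks carry at least half of $\Lambda$, so there are at least $\Lambda/(2\max_j\Lambda_j)$ of them. For the other blocks we use $|Ee^{iZ_j}|\le1$. Choose $c_2$ so that $|v|\le c_2/\zeta$ implies $|v^\top\psi|\le1$.

Suppose first that $|v|\le c_2/\zeta$. Since $1-\cos x\ge cx^2$ for $|x|\le\pi+1$, we have $\Lambda\ge c|y|^2$. Also $\Lambda_j\le C\zeta^2|y|^2/J$. There are thus at least $cJ\zeta^{-2}$ active blocks, each with $\Lambda_j\ge c\zeta^{-2}$. As $J^{-1/2}=o(\zeta^{-2})$, \eqref{blk} yields $|\Phi(y)|\le\exp(-cJ\zeta^{-4})$.

Suppose next that $|v|>c_2/\zeta$. Lemma \ref{cramer} gives $\Lambda\ge cn\zeta^{-6}$, while $\Lambda_j\le2n/J$. There are at least $cJ\zeta^{-6}$ active blocks, each with $\Lambda_j\ge1$. Thus $|\Phi(y)|\le\exp(-cJ\zeta^{-6})$.

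The integral of $e^{-\delta^2|v|^2/2}$ over the domain in \eqref{four} is at most $e^{Cp\log n}$. The large frequencies therefore contribute at most $\exp(Cp\log n-cJ\zeta^{-6})$, which tends to zero by \eqref{growth}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{pfmain}

Write $\mathcal D$ for the data, $\ell(\theta)$ for the log-likelihood of the treatments, and $H(\theta)=-\nabla^2\ell(\theta)$. Note that $\nabla\ell=S$.

\emph{Step 1: a small perturbation of $\hat\theta$.} Put $\epsilon_n=\zeta\rho\log n$, so that $\epsilon_np\log^2n\to0$. Let $\mathcal G$ be the event
\[
|S(\theta_0)|\le\sqrt{np\log n},\qquad \sup_{\theta\in\Theta}\|H(\theta)/n-\I_0\|\le\epsilon_n .
\]
Under $P_{\theta_0}$ we have $E|S(\theta_0)|^2\le Cnp$. The matrices $H(\theta_0)/n$ and $n^{-1}\sum_ib_ib_i^\top$ differ from their means, $\I_0$ and $E(bb^\top)$, by at most $C\zeta^2p/n$ in mean squared Frobenius norm. Also $\|H(\theta)-H(\theta_0)\|\le C\zeta\rho\|\sum_ib_ib_i^\top\|$. Hence $P_{\theta_0}(\mathcal G)\to1$.

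On $\mathcal G$, $\ell$ is strongly concave on $\Theta$, so $S$ is injective there. For $|x|\le1$ and $\theta$ on the boundary of $\Theta$,
\[
(\theta-\theta_0)^\top(S(\theta)-x)\le\rho(\sqrt{np\log n}+1)-cn\rho^2<0.
\]
Thus $S(\theta)=x$ has exactly one solution in $\Theta$, and it is interior. For $x=0$ this solution is $\hat\theta$, by global concavity.

Draw $\xi\sim N(0,\delta^2I_p)$ independently of the data. The event $\mathcal G'=\mathcal G\cap\{|\xi|\le n^{-7/2}\}$ has probability tending to one. On it, define $\tilde\theta\in\Theta$ by $S(\tilde\theta)=\xi$. Then $|\tilde\theta-\hat\theta|\le Cn^{-9/2}$, and so
\begin{equation}\label{close}
\|e_{\tilde\theta}-e_{\hat\theta}\|_\infty<\delta/4 .
\end{equation}
Off $\mathcal G'$ set $\tilde\theta=\theta_0$. The variable $\xi$ is only a device of the proof. Step 3 returns to $\hat\theta$.

\emph{Step 2: the joint law of $(\tilde\theta,\mathcal D)$.} Let
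\[
\mathcal B=\{(\theta,\mathcal D):\theta\in\Theta,\ \mathcal D\in\mathcal G,\ |S(\theta)|\le n^{-7/2}\}.
\]
Change variables from $\xi$ to $\theta$, and change the measure from $P_{\theta_0}^n$ to $P_\theta^n$. The law of $(\tilde\theta,\mathcal D)$, restricted to $\mathcal G'$, is then
\[
\ind_{\mathcal B}\;\gamma_\delta(S(\theta))\,\det H(\theta)\,e^{\ell(\theta_0)-\ell(\theta)}\,d\theta\,dP_\theta^n .
\]
Uniformly on $\mathcal B$, $\det H(\theta)=\{1+o(1)\}n^p\det\I_0$. Taylor expansion about $\theta$ gives
\[
\ell(\theta_0)-\ell(\theta)=-\tfrac n2(\theta-\theta_0)^\top\I_0(\theta-\theta_0)+O(n^{-7/2}\rho+n\epsilon_n\rho^2),
\]
and the remainder is $o(1)$. Let $\varphi$ be the $N(\theta_0,(n\I_0)^{-1})$ density, and define
\[
d\nu=\ind\{\theta\in\Theta\}\,\varphi(\theta)\,\kappa(S(\theta))\,d\theta\,dP_\theta^n .
\]
The restricted law has density $\{1+o(1)\}\ind_{\mathcal B}$ with respect to $\nu$. Its mass tends to one, so $\nu(\mathcal B)\to1$.

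We have $\int_\Theta\varphi\to1$. By Lemma \ref{local} with $t=0$, the total mass of $\nu$ also tends to one. Hence the law of $(\tilde\theta,\mathcal D)$ and the measure $\nu$ differ by $o(1)$ in total variation. This has two consequences. First, by Lemma \ref{local},
\begin{equation}\label{cf}
Ee^{itT(\tilde\theta)}=e^{-t^2V_n/2}+o(1).
\end{equation}
Second, $\sup\kappa\le e^{Cp\log n}=o(e^L)$. So if an event $\mathcal E(\theta)$ fails with $P_\theta^n$-probability at most $Ce^{-L}$ for each $\theta\in\Theta$, then $\mathcal E(\tilde\theta)$ holds with probability tending to one.

\emph{Step 3: replacing $T(\tilde\theta)$ by the estimator.} For fixed $\theta$, call unit $k$ critical if $e_k$ is within $\delta$ of $2e_i-e_l$ or of $(e_i+e_l)/2$ for some $i,l<k$, where $i=l$ is allowed. Rank the units by score. Let $\mathcal E(\theta)$ be the event that there are no ties among scores or distances and that:
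\begin{enumerate}
\item[] (a) any $R$ units of consecutive ranks include at least $M+1$ from each arm;
\item[] (b) at most $L$ units are critical;
\item[] (c) at most $L$ units have $f(e_i)<n^{-2}$.
\end{enumerate}
Ties have probability zero. Given the scores, Chernoff's bound shows that (a) fails with probability at most $2ne^{-\eta R/8}\le e^{-L}$ if $C_1$ is large. Given the earlier units, each unit is critical with probability at most $Cn^2\delta=Cn^{-2}$. Also $P(f(e_i)<n^{-2})\le n^{-2}$. So (b) and (c) each fail with probability at most $(C/n)^L$. By Step 2, we may work on $\mathcal G'\cap\mathcal E(\tilde\theta)$.

In the rest of this step, scores, ranks and residuals refer to $\tilde\theta$. By (a), the $M+1$ nearest opposite-arm neighbors of any unit lie within $R$ ranks of it.

Let $l$ and $l'$ be the $M$th and $(M+1)$th such neighbors of $i$. By \eqref{close}, $\mathcal M_i$ is the same at $\hat\theta$ and $\tilde\theta$ unless their distances to $i$ differ by at most $\delta$. In that case $|e_l-e_{l'}|\le\delta$ or $|e_l+e_{l'}-2e_i|\le\delta$, so one of $i,l,l'$ is critical. At most $(2R+1)L$ matched sets therefore change. Restricting matches to blocks changes at most $2RJ$ further sets. Each changed set alters the weights by at most $2$ in total, whence
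\[
\sum_i|a_i(\hat\theta)-a_i(\tilde\theta)|+\sum_i|a_i(\tilde\theta)-a_i^\circ(\tilde\theta)|\le CR(L+J)=o(\sqrt n).
\]
The weights do not depend on the outcomes. Given the covariates, the treatments and $\xi$, both $|Y_i|$ and $|r_i|$ have bounded means. By Markov's inequality, these changes of weights alter $\sqrt n\,\hat\tau$ and the residual term of $T$ by $o_p(1)$.

It remains to bound the discrepancy in \eqref{dec}. By (c) and Lemma \ref{reg}(ii), the variation of $\bar\mu_w$ along the ordered sample is at most $C(\log n+L)\le CL$. A gap between consecutive scores separates a unit from one of its matches for at most $2R$ units. Hence $\sqrt n\,|B(\tilde\theta)|\le CRL/\sqrt n\to0$.

Equation \eqref{dec} now gives $\sqrt n(\hat\tau-\tau)=T(\tilde\theta)+o_p(1)$. Since $c\le V_n\le C$, the theorem follows from \eqref{cf} by passing to subsequences on which $V_n$ converges. \qed

\subsection{Proof of Theorem \ref{main}(ii)}

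Quantities without hats now refer to $\theta_0$, and $\|\cdot\|_n$ is the empirical $L^2$ norm. With probability tending to one, $\|e_{\hat\theta}-e\|_\infty\le n^{-2/5}$. A unit can then change bins only if $e_i$ is within $n^{-2/5}$ of a bin edge. The number of such units, and the sum of their $|Y_i|$, are $O_p(Qn^{3/5})$.

By Chebyshev's inequality, the counts and outcome sums for all combinations of arm and bin, divided by $n$, are therefore within $O_p(Qn^{-2/5})$ of their population values. Uniformly over bins of probability at least $Q^{-2}$, the bin means thus differ by $o_p(1)$ from
\[
E(Y\mid W=w,\text{bin})=E(\mu_w\mid\text{bin})+O(1/Q).
\]
Units in the remaining bins, together with units that change bins, form a fraction $O_p(1/Q)$ of the sample. By truncation they contribute $O_p(Q^{-1/2})$ to the mean squared error. Lemma \ref{reg}(iii) now gives $\|\hat\mu_w-\bar\mu_w\|_n\to0$ in probability. Hence $\|\hat r-r\|_n$ and $\|\hat\phi-\phi\|_n$ also tend to zero.

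Next, $\sup_{|\beta|=1}\|\beta^\top(\hat\psi-\psi)\|_n=O_p(\zeta\rho)$. Second-moment bounds give
\[
\Big\|\frac1n\sum_i\psi_i\psi_i^\top-\I_0\Big\|=O_p(\zeta\sqrt{p/n}),\qquad
\Big|\frac1n\sum_i\phi_i\psi_i-c_{\theta_0}\Big|=O_p(\zeta/\sqrt n).
\]
The averages of $\phi_i^2$ and $(\pi_i^{-2}-1)r_i^2$ differ from their means by $o_p(1)$, because fourth moments are bounded. By Cauchy--Schwarz, these four averages change by $o_p(1)$ when hats are added. Substituting them into the least squares formula for $\hat V$ proves the claim. \qed

\subsection{Proof of Theorem \ref{att}}

Let $\tau^t(\theta)=E\{e_\theta(\mu_1-\mu_0)\}/Ee_\theta$. Replace $T(\theta)$ by
\[
T^t(\theta)=n^{-1/2}\sum_i\Big[W_i\{\bar\mu_1(e_i)-\bar\mu_0(e_i)-\tau^t(\theta)\}+\Big\{W_i-(1-W_i)\frac{K_i^\circ}M\Big\}r_i\Big].
\]
Under Poisson sampling from $P_\theta$, this statistic is centered, is a sum over independent blocks, and is uncorrelated with $N$. Its weights are bounded by $a_i^\circ$, so the fourth-moment bound of Lemma \ref{mom} holds. For a control unit, $\varrho=e/(1-e)$ and $2\varrho+\varrho^2=\pi^{-2}-1$. The Mecke formula, \eqref{Kmom} and the argument for \eqref{cont} then give the last claim of Lemma \ref{mom}, with $V_n$ replaced by
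\[
V_n'=\min_\beta E(\phi^t-\beta^\top\psi)^2+\frac{E\{(1-W)(\pi^{-2}-1)r^2\}}{2M}.
\]
Here $V_n'\ge E(W\sigma_1^2)\ge c$. The proof of Lemma \ref{local} uses only these properties, so that lemma holds for $T^t$ and $V_n'$. Step 3 of Section \ref{pfmain} gives
\[
n^{-1/2}n_1\{\hat\tau^t-\tau^t(\tilde\theta)\}=T^t(\tilde\theta)+o_p(1).
\]

The Hessian of $\tau^t(\theta)$ has bounded operator norm on $\Theta$, and its gradient at $\theta_0$ is $\omega/Ee$, with $|\omega|\le C$. Since $\sqrt n\rho^2\to0$,
\[
(Ee)\sqrt n\{\tau^t(\tilde\theta)-\tau^t\}=\sqrt n\,\omega^\top(\tilde\theta-\theta_0)+o(1).
\]
Integrate Lemma \ref{local} against $\varphi(\theta)\exp\{it\sqrt n\,\omega^\top(\theta-\theta_0)\}$ and use Step 2. This shows that $T^t(\tilde\theta)+\sqrt n\,\omega^\top(\tilde\theta-\theta_0)$ has characteristic function
\[
\exp\{-t^2(V_n'+\omega^\top\I_0^{-1}\omega)/2\}+o(1).
\]
Finally $n_1/n-Ee\to0$ in probability, which proves the theorem. \qed

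\subsection{Proof of Theorem \ref{np}}

Multiply the B-splines by $k^{d/2}$, which does not change the fitted score. We use three standard properties of these splines \cite[Chapters 4 and 12]{sch07}:
\begin{enumerate}
\item[] (a) their Gram matrix has eigenvalues bounded above and away from zero;
\item[] (b) $|\partial_u^jb|\le Ck^{d/2+j}$ for $j=0,1,2$;
\item[] (c) there is a $\theta_0$ with $\|\partial_u^j(g-g_{\theta_0})\|_\infty\le Ck^{j-s}$ for $j=0,1,2$.
\end{enumerate}
Constants may now depend on the fixed distribution and on $d$ and $s$. Since $\zeta^2\le Ck^{d+4}\le Cn^{1/11}$, Assumptions 1--4 hold for $P_{\theta_0}$.

The squared Hellinger distance between $P_{\theta_0}$ and the true law of one unit is $O(k^{-2s})=o(1/n)$. The two laws of the sample are thus within $o(1)$ in total variation, and they have the same $\tau$. The conclusions of Theorem \ref{main} therefore hold under the true law.

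It remains to find the limit of $V_n$. The true score is regular. By Lemma \ref{reg}(iv), the values of $V_{\rm eff}$ and $\Omega$ at $\theta_0$ converge to their true values. By the same lemma, $e(1-e)\Delta/F'(g_{\theta_0})$, evaluated at $\theta_0$, converges in $L^2$ to a fixed function. The $L^2$ distance from any fixed function to the spline space tends to zero as $k\to\infty$. The middle term in Lemma \ref{split} hence vanishes in the limit, and $V_n=V_{\rm eff}+\Omega/(2M)+o(1)$. Both parts follow. \qed

\end{document}
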